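# Superconvergence of two-point finite volume and co-volume schemes on unstructured simplicial meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that schemes built on a simplicial mesh and its orthogonal dual converge at twice the order of their energy error, in any dimension and without any symmetry of the mesh. The result covers the $L^2$ error of the cell-centred and vertex-centred two-point finite volume schemes. It also covers the eigenvalues of discrete exterior calculus in every degree, including the co-volume approximation of Maxwell's eigenvalues. On convex polytopes the order is two. The analysis combines a Helmholtz decomposition of the error with a duality argument. Galerkin orthogonality is replaced by a second-order estimate for the diagonal Hodge star, which holds because the products of primal and dual cells form a Lagrangian chain.

*Keywords:* two-point flux approximation, discrete exterior calculus, Maxwell's eigenvalue problem, superconvergence.

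## 1. Introduction

A classical way of discretizing diffusion and electromagnetic problems is to pair a Delaunay mesh with its Voronoi dual and to take ratios of dual and primal volumes as coefficients. This gives the two-point finite volume schemes, the co-volume extension of Yee's scheme and, in general, discrete exterior calculus (DEC). The standard analysis of these methods yields first order, whereas computed potentials converge with second order even on unstructured meshes. We know of no proof of this for general meshes in three dimensions.

The cell-centred scheme has been studied most. First-order estimates on admissible meshes can be found in Eymard, Gallouët & Herbin (2000), and second order on rectangular grids is due to Forsyth & Sammon (1988). In two dimensions, Omnes (2011) obtained second order for a function reconstructed jointly from the cell-centred and vertex-centred solutions. The closest result to ours is that of Droniou & Nataraj (2018), who proved second order at the circumcentres for planar triangulations generated by subdivision, reflection or translation of an initial mesh.

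For the vertex-centred scheme in the plane, the stiffness matrix is that of linear finite elements, so finite element techniques apply (Bank & Rose, 1987). In three dimensions the two matrices differ by terms as large as their entries. For Maxwell's equations, Nicolaides & Wang (1998) proved first order for the co-volume scheme on unstructured meshes and second order on rectangular ones. For DEC (Hirani, 2003), first-order estimates were obtained by Schulz & Tsogtgerel (2020) for functions, by Zhu et al. (2025) in the plane, and by Guzmán & Potu (2025) in every degree. The superconvergence results of the last paper require symmetric meshes.

A mechanism that needs no symmetry is known for Nédélec elements. Boffi, Gastaldi, Rodríguez & Šebestová (2017) split the error of a Maxwell eigenfunction by a Helmholtz decomposition. Using duality and the $L^2$ projection onto the discrete range of the curl, they showed that its solenoidal part is $O(h^{2t})$ when the whole error is $O(h^t)$.

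We carry this argument over to the schemes above. The obstacle is that their inner product is not locally consistent: on a tetrahedron it is in general wrong even for constant fields. We show that the local errors are sums of contributions from faces of codimension one and two, which cancel to second order. As a consequence we obtain the rate $h^{2t}$, with $t=1$ on convex polytopes, for:

- the DEC eigenvalues in every degree (Theorem 4.3);
- the coexact part of the error of the eigenfunctions (Theorem 4.4);
- the $L^2$ error of both finite volume schemes (Theorems 5.1 and 5.2).

Two tools are borrowed from geometry. The chain used in Section 3 is a local form of the gradient cycle of Fu (1989). Dividing a form by the symplectic form before integrating by parts is the device behind Rumin's differential, used by Bernig & Bröcker (2007) to vary valuations. In top degree our first identity reduces to the known additivity of the circumcentre of mass (Tabachnikov & Tsukerman, 2014).

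Section 2 introduces the problems and their discretizations. The consistency estimate is proved in Section 3. It is applied to eigenvalue problems in Section 4 and to finite volume schemes in Section 5. Section 6 works out an example.

## 2. Continuous and discrete problems

### 2.1 Preliminaries

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz polytope. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm of differential forms, $\|\cdot\|_t$ for the $H^t$ norm, and $\star$ for the Hodge star. The constant $C$ is independent of the mesh size.

We fix one of two boundary conditions. Below, $F$ is a flat piece of $\partial\Omega$.

- *Essential:* $V^k$ is the space of $k$-forms with $v,dv\in L^2$ and vanishing trace, and $B_Fv:=\operatorname{tr}_Fv$.
- *Natural:* $V^k$ is the space of $k$-forms with $v,dv\in L^2$, and $B_Fv:=\operatorname{tr}_F\star v$.

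Let $d^*$ be the Hilbert space adjoint of $d$, and let $X^k:=V^k\cap\operatorname{dom}d^*$. Throughout, $t\in(\frac12,1]$ is such that
$$\|v\|_t\le C\,(\|v\|+\|dv\|+\|d^*v\|)\qquad\forall v\in X^k,\ 0\le k\le n.\tag{2.1}$$
Such a $t$ always exists for $n\le3$ (Grisvard, 1985; Amrouche et al., 1998, Proposition 3.7). If $\Omega$ is convex, $t=1$ works in any dimension (Mitrea, 2001). Every $v\in X^k$ satisfies $B_Fv=0$.

### 2.2 Continuous problems

**Problem 2.1.** For $0\le k\le n-1$, find $\lambda>0$ and $0\ne u\in V^k$ such that
$$(du,dv)=\lambda(u,v)\qquad\forall v\in V^k.$$

For $n=3$, $k=1$ and essential conditions, this is Maxwell's cavity problem. Let $Q$ be the Helmholtz projection, that is, the $L^2$ projection onto the orthogonal complement of the closed forms of $V^k$. For $v\in V^k$ we have $dQv=dv$ and the Poincaré inequality $\|Qv\|\le C\|dv\|$.

The eigenvalues $\lambda_1\le\lambda_2\le\cdots$ tend to infinity, and the eigenforms $u_i$ can be chosen as an orthonormal basis of the range of $Q$. Moreover, $u_i\in X^k$ and $du_i\in X^{k+1}$.

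**Problem 2.2.** Given $f\in L^2(\Omega)$, find $p\in H_0^1(\Omega)$ such that $-\Delta p=f$.

By (2.1), $\|\nabla p\|_t\le C\|f\|$.

### 2.3 Meshes and finite element spaces

We consider a shape-regular family of triangulations of $\Omega$, not necessarily quasi-uniform, with mesh size $h\le1$. The letters $T$, $F$ and $G$ denote simplices of dimension $n$, $n-1$ and $n-2$. Every $T$ is oriented as $\mathbb R^n$, the other simplices are oriented arbitrarily, and $[T:F]$, $[F:G]$ are the incidence signs. We write $h_T$ for the diameter of $T$, $x_T$ for its barycentre, and $\bar v_T$ for the mean of $v$ on $T$.

Each vertex $z$ may carry a weight $\theta_z$, with $|\theta_z|\le Ch_T^2$ for $T\ni z$. The *centre* $c_S$ of a simplex $S$ is the point of its affine hull at which $|c_S-z|^2-\theta_z$ is the same for all vertices $z$ of $S$. The usual choice $\theta=0$ gives circumcentres. If $K$ is a face of $S$, then $c_K$ is the orthogonal projection of $c_S$ onto the affine hull of $K$.

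For a facet $S'$ of $S$, let $\delta(S',S)$ be the signed distance from the hull of $S'$ to $c_S$, positive on the side of $S$. Consider a flag $K=K_k\subset\dots\subset K_n=T$ with $\dim K_i=i$. The simplex $[c_{K_k},\dots,c_{K_n}]$ is orthogonal to $K$, and we assign to it the signed volume
$$\frac1{(n-k)!}\prod_{i=k+1}^{n}\delta(K_{i-1},K_i).$$
The signed sum of these simplices over all flags from $K$ to $T$ is denoted by $K_T^*$, and $K^*:=\sum_{T\supset K}K_T^*$. Their signed volumes are $|K_T^*|$ and $|K^*|$. Points have volume one. For a Delaunay mesh and away from the boundary, $K^*$ is the Voronoi face dual to $K$ (Hirani, Kalyanaraman & VanderZee, 2013).

Let $U_T$ be a ball of radius $Ch_T$ containing $T$ and the centres of all faces of $T$ and of its neighbours. A given point lies in boundedly many $U_T$ with $h_T$ in a given dyadic range. Hence
$$\sum_{T:\,x\in U_T}h_T^s\le C_sh^s\qquad\forall x\in\mathbb R^n,\ s>0.\tag{2.2}$$

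Let $V_h^k\subset V^k$ be the space of Whitney forms. These are the linear Lagrange elements for $k=0$, the lowest-order Nédélec elements for $k=1$, and the lowest-order Raviart–Thomas elements for $k=n-1$. They contain the constant forms locally and have single-valued traces. On each $T$, the form $dv$ is constant and
$$|v-\bar v_T|\le Ch_T|dv|.\tag{2.3}$$
There are uniformly $L^2$-bounded projections $\pi_h$ onto $V_h^k$ with $d\pi_h=\pi_hd$ on $V^k$ (Christiansen & Winther, 2008). Together with the best approximation estimates of Ern & Guermond (2017), they give
$$\|\phi-\pi_h\phi\|\le Ch^t\|\phi\|_t\qquad\forall\phi\in X^k.\tag{2.4}$$

We measure the smoothness of an $L^2$ form by
$$N(v):=\inf_{\phi\in H^t}\big(\|\phi\|_t+h^{-t}\|v-\phi\|\big),\qquad N_X(v):=\inf_{\phi\in X^k}\big(\|\phi\|_t+h^{-t}\|v-\phi\|\big).$$
Thus $\|v\|\le CN(v)\le CN_X(v)$.

Let $\omega_G$ be the union of the elements containing $G$. Let $\mathcal C_G$ be the space of constant $k$-forms $c$ with $B_Fc=0$ for every boundary facet $F\supset G$. We set
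$$\operatorname{osc}(v)^2:=\sum_G\min_{c\in\mathcal C_G}\|v-c\|_{L^2(\omega_G)}^2 .$$

**Lemma 2.3.** *We have $\operatorname{osc}(v)\le C\|v\|$ and $\operatorname{osc}(v)\le Ch^tN_X(v)$. Moreover,*
$$\sum_{F=T\cap T'}h_T^n|\bar v_T-\bar v_{T'}|^2\le Ch^{2t}N(v)^2,\qquad\sum_{F\subset\partial T\cap\partial\Omega}h_T^n|\bar v_T|^2\le Ch\,N(v)^2.$$

*Proof.* All the quantities estimated are bounded in terms of $\|v\|$. It therefore suffices to treat $v=\phi$, with $N$ and $N_X$ replaced by $\|\phi\|_t$.

Let $\phi\in X^k$, and let $c$ be its mean on $\omega_G$. The Poincaré inequality bounds $\|\phi-c\|_{L^2(\omega_G)}$ by $Ch^t|\phi|_{H^t(\omega_G)}$. On a boundary facet $F\supset G$ we have $B_Fc=B_F(c-\phi)$, so the scaled trace inequality gives the same bound for $|\omega_G|^{1/2}|B_Fc|$. The normal to $\partial\Omega$ takes finitely many values, whence $\operatorname{dist}(c,\mathcal C_G)\le C\sum_F|B_Fc|$. Summing over $G$ proves the bound for the oscillation.

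The jump estimate is the Poincaré inequality on $T\cup T'$. The last estimate holds because, for $t>\frac12$, the $L^2$ norm of $\phi$ on a boundary strip of width $h$ is at most $Ch^{1/2}\|\phi\|_t$. ∎

### 2.4 Discrete problems

The diagonal Hodge star defines the bilinear form
$$\langle v,w\rangle_h:=\sum_T\langle v,w\rangle_T,\qquad\langle v,w\rangle_T:=\sum_{K\subset T,\ \dim K=k}\frac{|K_T^*|}{|K|}\int_Kv\int_Kw .$$
We write $\|v\|_h^2:=\langle v,v\rangle_h$. By scaling, this is uniformly equivalent to $\|v\|^2$ on $V_h^k$ under the following condition.

**(A$_k$)** There is $c>0$ such that $|K^*|\ge ch_T^{n-k}$ for every $k$-simplex $K\subset T$ that carries a degree of freedom.

This holds on uniformly well-centred meshes, but it does not require the centres to lie inside their simplices.

**Problem 2.4 (DEC eigenvalue problem).** Find $\lambda_h>0$ and $0\ne u_h\in V_h^k$ such that
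$$\langle du_h,dv\rangle_h=\lambda_h\langle u_h,v\rangle_h\qquad\forall v\in V_h^k.$$

For $n=3$ and $k=1$ this is the co-volume scheme. We denote its eigenvalues by $\lambda_{h,1}\le\lambda_{h,2}\le\cdots$, repeated according to multiplicity.

**Problem 2.5 (vertex-centred scheme).** Find a continuous piecewise linear $p_h$, vanishing on $\partial\Omega$, such that for every interior vertex $z$
$$\sum_{e=[z,z']}\frac{|e^*|}{|e|}\big(p_h(z)-p_h(z')\big)=\int_{z^*}f .$$

**Problem 2.6 (cell-centred scheme).** Find a piecewise constant $p_h$ such that for every $T$
$$\sum_{F\subset T}\frac{|F|}{|F^*|}\big(p_{h,T}-p_{h,T'}\big)=\int_Tf .$$
Here $T'$ is the neighbour of $T$ across $F$, and $p_{h,T'}:=0$ if $F\subset\partial\Omega$.

Functions that have to be evaluated outside $\Omega$ are extended by a bounded Sobolev extension operator.

## 3. A second-order consistency result

In this section we estimate
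$$D(v,w):=\sum_TD_T(v,w),\qquad D_T(v,w):=\langle v,w\rangle_T-\int_Tv\wedge\star w .$$
No positivity of the dual volumes is needed. For Whitney forms on $T$, scaling gives $|D_T(v,w)|\le C\|v\|_{L^2(T)}\|w\|_{L^2(T)}$.

### 3.1 A Lagrangian chain

We work in $\mathbb R^n\times\mathbb R^n$, with points $(x,y)$ and symplectic form $\varpi:=\sum_idx_i\wedge dy_i$. Chains are identified when they give the same integrals. For a form $v$ and a constant form $b$ on $\mathbb R^n$, we write
$$v\boxtimes b:=v(x)\wedge(\star b)(y).$$

To each oriented simplex $S$ we attach a chain $\Gamma_S$ of the same dimension, and we extend the assignment linearly. For a vertex, $\Gamma_z:=(z,z)$. For higher dimensions,
$$\Gamma_S:=S\times\{c_S\}-\Psi_S([0,1]\times\Gamma_{\partial S}),\qquad\Psi_S(s,x,y):=(x,\,y+s(c_S-y)).$$
Thus $\Gamma_S$ is a signed sum of cells $K\times[c_K,\dots,c_S]$, one for each flag ending at $S$. It lies in the product of the affine hull of $S$ with itself.

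**Lemma 3.1.** *We have $\partial\Gamma_S=\Gamma_{\partial S}$, and both coordinate projections map $\Gamma_S$ to $S$. For a smooth $k$-form $v$ and a constant $k$-form $b$,*
$$\int_{\Gamma_T}v\boxtimes b=\langle v,b\rangle_T .\tag{3.1}$$

*Proof.* The first projection of $\Gamma_S$ is $S$, because all cells but $S\times\{c_S\}$ project to sets of lower dimension. By induction, $\Gamma_{\partial S}$ is a cycle, so
$$\partial\,\Psi_S([0,1]\times\Gamma_{\partial S})=\partial S\times\{c_S\}-\Gamma_{\partial S}.$$
This gives $\partial\Gamma_S=\Gamma_{\partial S}$. Again by induction, the second projection of $\Gamma_S$ is a chain of top dimension in the hull of $S$ with boundary $\partial S$. It therefore equals $S$.

Orient each nondegenerate cell so that $(x,y)\mapsto x+y$ carries it to the orientation of $S$. We claim that it then enters $\Gamma_S$ with the sign of the product of the distances $\delta$ along its flag. Indeed, let $S'$ be a facet of $S$ with outward normal $\nu$. Modulo the tangent space of a cell of $\Gamma_{S'}$, the direction added by $\Psi_S$ is $(0,c_S-c_{S'})=(0,-\delta(S',S)\nu)$. The minus sign in the definition of $\Gamma_S$ and the convention that $\nu$ comes first in the boundary orientation give the claim.

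Only cells $K\times K'$ with $\dim K=k$ contribute to (3.1). Since $K'\perp K$, such a cell contributes
$$\int_Kv\int_{K'}\star b=\frac{|K'|}{|K|}\int_Kv\int_Kb,$$
with $|K'|$ its signed volume. Summation yields (3.1). ∎

We now deform $\Gamma_S$ to the diagonal. Let
$$\Sigma_S:=[0,1]\times\Gamma_S,\qquad\Phi(s,x,y):=(x,\,x+s(y-x)).$$
Then $\partial\Sigma_S=\{1\}\times\Gamma_S-\{0\}\times\Gamma_S-\Sigma_{\partial S}$. Let $v$ be a Whitney form on $T$ and let $b$ be constant. Stokes' theorem for $\Phi^*(v\boxtimes b)$ and Lemma 3.1 give
$$D_T(v,b)=M_T(dv,b)+\sum_{F\subset T}[T:F]\,Z_F(v,b),\tag{3.2}$$
where
$$M_T(a,b):=\int_{\Sigma_T}\Phi^*(a\boxtimes b),\qquad Z_F(v,b):=\int_{\Sigma_F}\Phi^*(v\boxtimes b).$$
The quantity $Z_F(v,b)$ depends only on $\operatorname{tr}_Fv$ and $\operatorname{tr}_F\star b$. Since $|x-y|\le Ch_T$ on $\Gamma_T$ and $\Gamma_F$, for constant $a$ we have
$$|M_T(a,b)|\le Ch_T^{n+1}|a||b|,\qquad|Z_F(v,b)|\le Ch_T^n\sup_F|\operatorname{tr}_Fv|\,|b|.\tag{3.3}$$

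The orthogonality of the two meshes allows one further integration by parts. Let $\ell_z$ be the hat functions, and define the continuous function
$$\gamma(x):=\tfrac12\Big(\sum_z\ell_z(x)\,(|z|^2-\theta_z)-|x|^2\Big).$$
It satisfies $|\gamma|\le Ch_T^2$ on $T$. On any simplex $K$ it equals a constant minus $\frac12|x-c_K|^2$. For a face $S$ of $T$ and a constant form $\Xi$ on $\mathbb R^{2n}$ of degree $\dim S$, let
$$J_S(\Xi):=-\int_{\Sigma_S}\gamma(x)\,ds\wedge\Phi^*\Xi,\qquad\text{so that}\quad|J_S(\Xi)|\le Ch_T^{\dim S+2}|\Xi|.\tag{3.4}$$

**Lemma 3.2.** *For every constant form $\Xi$ of degree $\dim S-1$,*
$$\int_{\Sigma_S}\Phi^*(\varpi\wedge\Xi)=J_{\partial S}(\Xi).$$

*Proof.* We have $\Phi^*\varpi=s\varpi+\big((y-x)\cdot dx\big)\wedge ds$. On a cell $K\times K'$ the form $\varpi$ vanishes, because $K'\perp K$. There $y-c_K\perp K$ as well, so
$$(y-x)\cdot dx=(c_K-x)\cdot dx=d\gamma .$$
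Hence $\Phi^*(\varpi\wedge\Xi)=d(\gamma\,ds\wedge\Phi^*\Xi)$ on $\Sigma_S$. We apply Stokes' theorem and note that $ds$ vanishes on the ends $s=0$ and $s=1$. ∎

We need two standard facts about constant forms on a symplectic space of dimension $2m$ (see, e.g., Bernig & Bröcker, 2007).

- **(L1)** Multiplication by $\varpi$ is a bijection from $(m-1)$-forms to $(m+1)$-forms.
- **(L2)** An $m$-form that vanishes on every Lagrangian subspace is a multiple of $\varpi$.

The first is the Lefschetz isomorphism. The second holds because the primitive $m$-forms are a complement of the multiples of $\varpi$, are irreducible under the symplectic group, and include $dx_1\wedge\dots\wedge dx_m$.

Let $L^{-1}$ be the inverse given by (L1) on $\mathbb R^{2n}$. Let $L_F^{-1}$ denote restriction to the product of the tangent space of $F$ with itself, followed by the inverse given by (L1) there. Their norms depend only on $n$. For constant $k$-forms $b,b'$ we set
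$$Y_{F,G}(b',b):=J_G\big(L_F^{-1}(b'\boxtimes b)\big),\qquad Y_{T,G}:=\sum_{F:\,G\subset F\subset T}[T:F][F:G]\,Y_{F,G}.$$
The quantity $Y_{F,G}(b',b)$ depends only on $\operatorname{tr}_Fb'$ and $\operatorname{tr}_F\star b$. By (3.4), it is at most $Ch_T^n|\operatorname{tr}_Fb'||b|$ in absolute value.

**Lemma 3.3.** *For constant forms $a$, $b$, $b'$ of degrees $k+1$, $k$, $k$,*
$$M_T(a,b)=\sum_{F\subset T}[T:F]\,J_F\big(L^{-1}(a\boxtimes b)\big),\tag{3.5}$$
$$Z_F(b',b)=\sum_{G\subset F}[F:G]\,Y_{F,G}(b',b),\qquad D_T(b',b)=\sum_{G\subset T}Y_{T,G}(b',b).\tag{3.6}$$
*Moreover, each $Y_{T,G}$ is symmetric.*

*Proof.* The first two identities are Lemma 3.2 for $S=T$ and $S=F$. The third follows from the second and (3.2).

To prove symmetry, consider a Lagrangian subspace $y=Ax$, where $A$ is symmetric with eigenvalues $\alpha_j$. In an oriented orthonormal eigenbasis of $A$, the restriction of $b'\boxtimes b$ is
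$$\sum_Ib'_Ib_I\prod_{j\notin I}\alpha_j\;dx_1\wedge\dots\wedge dx_n .$$
This is symmetric in $b$ and $b'$. Such subspaces are dense among the Lagrangian ones, so (L2) gives $b'\boxtimes b-b\boxtimes b'=\varpi\wedge\beta$ for some constant form $\beta$. Consequently,
$$Y_{F,G}(b',b)-Y_{F,G}(b,b')=J_G(\beta),$$
which does not depend on $F$. Since $\sum_F[T:F][F:G]=0$, the claim follows. ∎

### 3.2 Cancellation of the local errors

For $L^2$ forms $a$ and $w$ of degrees $k+1$ and $k$, let $M(a,w):=\sum_TM_T(\bar a_T,\bar w_T)$.

**Lemma 3.4.** *We have*
$$|M(a,w)|\le Ch\|a\|\|w\|\qquad\text{and}\qquad|M(a,w)|\le Ch^{1+t}N(a)N(w).$$

*Proof.* The first bound follows from (3.3). For the second, we sum (3.5) over $T$. The two elements sharing an interior facet enter with opposite signs. By (3.4), that facet contributes at most
$$Ch_T^{n+1}\big(|\bar a_T-\bar a_{T'}||\bar w_T|+|\bar a_{T'}||\bar w_T-\bar w_{T'}|\big).$$
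A boundary facet contributes at most $Ch_T^{n+1}|\bar a_T||\bar w_T|$. The Cauchy–Schwarz inequality and Lemma 2.3 bound the total by $C(h^{1+t}+h^2)N(a)N(w)$. ∎

**Theorem 3.5.** *For $0\le k\le n$ and all $v,w\in V_h^k$,*
$$\big|D(v,w)-M(dv,w)-M(dw,v)\big|\le C\big(\operatorname{osc}(v)+h\|dv\|\big)\big(\operatorname{osc}(w)+h\|dw\|\big).$$

*Proof.* We write $\simeq$ for equality up to terms bounded by the right-hand side, and $R$ for the expression to be estimated. Let $v_G,w_G\in\mathcal C_G$ be the minimizers in the definition of the oscillations. Let $v_F,w_F$ be the values of the traces of $v,w$ at the barycentre of $F$.

Since $D_T$ is symmetric and bilinear,
$$D_T(v,w)=D_T(v,\bar w_T)+D_T(w,\bar v_T)-D_T(\bar v_T,\bar w_T)+D_T(v-\bar v_T,w-\bar w_T).$$
By (2.3), the last terms add up to at most $Ch^2\|dv\|\|dw\|$. Hence (3.2) yields
$$R\simeq\sum_T\sum_{F\subset T}[T:F]\big(Z_F(v,\bar w_T)+Z_F(w,\bar v_T)\big)-\sum_TD_T(\bar v_T,\bar w_T).\tag{3.7}$$

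We use the following cancellation. Let $G\subset F$ and $c\in\mathcal C_G$. Let $\alpha$ be a form on $F$, which we require to vanish if $F\subset\partial\Omega$ and the boundary condition is essential. Then
$$\sum_{T\supset F}[T:F]\,Z_F(\alpha,c)=0,\qquad\sum_{T\supset F}[T:F]\,Y_{F,G}(\alpha,c)=0,\tag{3.8}$$
where $\alpha$ is constant in the second identity. Indeed, for an interior facet the signs cancel. For a boundary facet, either $\alpha=0$ or $\operatorname{tr}_F\star c=0$.

Choose one $G$ in each $F$. By (3.8), (3.3) and (2.3),
$$\Big|\sum_{T\supset F}[T:F]Z_F(v-v_F,\bar w_T)\Big|=\Big|\sum_{T\supset F}[T:F]Z_F(v-v_F,\bar w_T-w_G)\Big|\le C\sum_{T\supset F}h_T^{n+1}\big|dv|_T\big|\,|\bar w_T-w_G|.$$
The sum of these terms over $F$ is at most $Ch\|dv\|\operatorname{osc}(w)$. Thus in the first arguments of $Z_F$ in (3.7) we may replace $v$ by $v_F$, and likewise $w$ by $w_F$. By (3.6), we obtain $R\simeq\sum_GR_G$, where
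$$R_G:=\sum_{T\supset G}\Big(\sum_{F:\,G\subset F\subset T}[T:F][F:G]\big(Y_{F,G}(v_F,\bar w_T)+Y_{F,G}(w_F,\bar v_T)\big)-Y_{T,G}(\bar v_T,\bar w_T)\Big).$$

By (3.8), the value of $R_G$ is unchanged if, in the two terms $Y_{F,G}$, we replace $\bar w_T$ by $\bar w_T-w_G$ and $\bar v_T$ by $\bar v_T-v_G$. By (3.8) with $\alpha=\operatorname{tr}_Fv_G$, we may also add $\sum_{T\supset G}Y_{T,G}(v_G,w_G)=0$.

After this, we replace $v_F$ by $\bar v_T$ and $w_F$ by $\bar w_T$. By (2.3), the total error is at most $Ch\big(\|dv\|\operatorname{osc}(w)+\|dw\|\operatorname{osc}(v)\big)$. Therefore
$$R\simeq\sum_G\sum_{T\supset G}\Big(Y_{T,G}(\bar v_T,\bar w_T-w_G)+Y_{T,G}(\bar w_T,\bar v_T-v_G)-Y_{T,G}(\bar v_T,\bar w_T)+Y_{T,G}(v_G,w_G)\Big).$$
By the symmetry of $Y_{T,G}$, each summand equals $Y_{T,G}(\bar v_T-v_G,\bar w_T-w_G)$. The sum is thus bounded by $C\operatorname{osc}(v)\operatorname{osc}(w)$. ∎

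Combining this theorem with Lemmas 2.3 and 3.4, we obtain the estimates that replace Galerkin orthogonality.

**Corollary 3.6.** *For all $v,w\in V_h^k$,*
$$|D(v,w)|\le Ch^t\big(N_X(v)+\|dv\|\big)\big(\|w\|+\|dw\|\big),\tag{3.9}$$
$$|D(v,w)|\le Ch^{2t}\big(N_X(v)+N(dv)\big)\big(N_X(w)+N(dw)\big).\tag{3.10}$$

## 4. Superconvergence for the eigenvalue problem

In this section we assume (A$_k$) and (A$_{k+1}$). Let $W_h$ be the $\langle\cdot,\cdot\rangle_h$-orthogonal complement of the closed forms in $V_h^k$, and let $P_h$ be the corresponding projection onto $W_h$. The eigenvectors of Problem 2.4 span $W_h$.

For $y\in W_h$, the form $y-\pi_hQy$ is closed. Hence
$$y=P_h\pi_hQy,\qquad\|y\|\le C\|dy\|.\tag{4.1}$$

Let $E:=\operatorname{span}\{u_1,\dots,u_m\}$. Constants may depend on $m$ unless we state otherwise. As in Boffi et al. (2017), we compare the discrete solution with the $L^2$ projection onto the discrete range of $d$. For $u\in E$, let $\hat u\in\pi_hu+W_h$ be the unique form such that $d\hat u$ is the $L^2$ projection of $du$ onto $dV_h^k$. By (2.4) and (4.1),
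$$\|u-\hat u\|+\|d(u-\hat u)\|\le Ch^t\|u\|,\qquad N_X(\hat u)+N_X(d\hat u)\le C\|u\|.\tag{4.2}$$

**Lemma 4.1.** *For $i\le m$, the residual $r_i(v):=\langle d\hat u_i,dv\rangle_h-\lambda_i\langle\hat u_i,v\rangle_h$ satisfies*
$$|r_i(v)|\le Ch^t(\|v\|+\|dv\|)\qquad\forall v\in V_h^k.\tag{4.3}$$
*For $u\in E$, we have $\|\hat u-P_h\hat u\|\le Ch^t\|u\|$ and*
$$\|P_h\hat u\|_h^2=(1+O(h^{2t}))\|u\|^2,\qquad\|dP_h\hat u\|_h^2=(1+O(h^{2t}))\|du\|^2.\tag{4.4}$$

*Proof.* The eigenvalue equation gives
$$r_i(v)=D(d\hat u_i,dv)-\lambda_iD(\hat u_i,v)+(d(\hat u_i-u_i),dv)-\lambda_i(\hat u_i-u_i,v).$$
Thus (4.3) follows from (3.9) and (4.2). Taking $v=\hat u_i-P_h\hat u_i$, which is closed, we obtain the bound for $\hat u-P_h\hat u$.

By the definition of $d\hat u$,
$$\lambda_i(u_i,u-\hat u)=(du_i,d(u-\hat u))=(d(u_i-\hat u_i),d(u-\hat u))=O(h^{2t})\|u\|.$$
Together with (4.2), this shows that $\|\hat u\|^2-\|u\|^2$ and $\|d\hat u\|^2-\|du\|^2$ are $O(h^{2t})\|u\|^2$. By (3.10), the same holds when $\hat u$ and $d\hat u$ are measured in $\|\cdot\|_h$. Finally, $\|P_h\hat u\|_h^2=\|\hat u\|_h^2-\|\hat u-P_h\hat u\|_h^2$ and $dP_h\hat u=d\hat u$. ∎

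Let $E_h:=\{P_h\hat u:u\in E\}$, and let $E_h^\perp$ be its $\langle\cdot,\cdot\rangle_h$-orthogonal complement in $W_h$.

**Lemma 4.2.** *There is $C_0$, independent of $m$, such that*
$$\|y\|_h\le\big(C_0\lambda_{m+1}^{-1/2}+Ch^t\big)\|dy\|_h\qquad\forall y\in E_h^\perp .$$

*Proof.* Write $Qy=u+w$, with $u\in E$ and $w\perp E$. Then $\|u\|\le C\|dy\|$ and $\|w\|\le\lambda_{m+1}^{-1/2}\|dy\|$. Since $\langle y,\hat u\rangle_h=0$, (4.1) gives
$$\|y\|_h^2=\langle y,\pi_hw\rangle_h+\langle y,\pi_hu-\hat u\rangle_h .$$
We bound the first term by the stability of $\pi_h$, and the second by (2.4) and (4.2). ∎

**Theorem 4.3.** *For every $j$ and all sufficiently small $h$,*
$$|\lambda_{h,j}-\lambda_j|\le Ch^{2t}.$$

*Proof.* Fix $m>j$ with $C_0\lambda_{m+1}^{-1/2}\le\frac14\lambda_j^{-1/2}$. For small $h$, Lemma 4.2 gives $\|dy\|_h^2\ge4\lambda_j\|y\|_h^2$ on $E_h^\perp$.

By (4.4), $E_h$ has dimension $m$, and the $j$-th Ritz value of Problem 2.4 on $E_h$ is $\mu_j=\lambda_j+O(h^{2t})$. The min–max principle gives $\lambda_{h,j}\le\mu_j$.

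For the lower bound, let $v\in E_h$ and $y\in E_h^\perp$. Since $\langle\hat u_i,y\rangle_h=0$, estimates (4.3) and (4.1) imply $|\langle dv,dy\rangle_h|\le Ch^t\|v\|_h\|dy\|_h$. By Young's inequality,
$$\|d(v+y)\|_h^2\ge\|dv\|_h^2-Ch^{2t}\|v\|_h^2+2\lambda_j\|y\|_h^2 .$$
The right-hand side is block diagonal with respect to $W_h=E_h\oplus E_h^\perp$. The min–max principle now yields $\lambda_{h,j}\ge\min\{\mu_j-Ch^{2t},2\lambda_j\}$. ∎

**Theorem 4.4.** *Let $u_h$ be an eigenvector for $\lambda_{h,j}$ with $\|u_h\|_h=1$. Let $u$ be its $L^2$ projection onto the eigenspace $E_\lambda$ of $\lambda=\lambda_j$. For sufficiently small $h$,*
$$\|u-u_h\|+\|d(u-u_h)\|\le Ch^t,\qquad\|Q(u-u_h)\|\le Ch^{2t}.$$

*Proof.* Let $I:=\{i:\lambda_i=\lambda\}$ and take $m\ge\max I$. By Theorem 4.3, there is $c>0$ such that $|\lambda_{h,i}-\lambda|\ge c\lambda_{h,i}$ for all $i\notin I$.

Let $u'\in E_\lambda$, and expand $P_h\hat u'=\sum_i\alpha_iu_{h,i}$ in orthonormal discrete eigenvectors. We test (4.3) with $\sum_{i\notin I}\operatorname{sign}(\lambda_{h,i}-\lambda)\alpha_iu_{h,i}$ and obtain
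$$\sum_{i\notin I}\lambda_{h,i}\alpha_i^2\le Ch^{2t}\|u'\|^2 .$$
Consequently, the linear map $u'\mapsto\sum_{i\in I}\alpha_iu_{h,i}$ differs from the identity by $O(h^t)$ in the graph norm of $d$. It is injective for small $h$ and, by dimension, onto the span of the $u_{h,i}$ with $i\in I$. This span contains $u_h$. Hence $u_h$ is within $Ch^t$ of $E_\lambda$ in the graph norm, which gives the first estimate because $E_\lambda$ is finite-dimensional. In particular, $N_X(u_h)+N_X(du_h)\le C$.

Now let $e:=u-u_h$, $q:=Qe$ and $A(v,w):=(dv,dw)-\lambda(v,w)$. The form $q$ is orthogonal to $E_\lambda$. There is therefore $\psi=Q\psi\in V^k$ such that $A(\psi,v)=(q,v)$ for all $v\in V^k$ and, by (2.1),
$$\|\psi\|_t+\|d\psi\|_t\le C\|q\|,\qquad\psi\in X^k,\quad d\psi\in X^{k+1}.$$
Let $\psi_h:=\pi_h\psi$. The continuous and discrete eigenvalue equations give
$$\|q\|^2=A(e,\psi)=A(e,\psi-\psi_h)+D(du_h,d\psi_h)-\lambda D(u_h,\psi_h)-(\lambda_{h,j}-\lambda)\langle u_h,\psi_h\rangle_h .$$
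Each term on the right is at most $Ch^{2t}\|q\|$ in absolute value. For the first this follows from (2.4) and the first estimate, for the next two from (3.10), and for the last from Theorem 4.3. ∎

**Remark 4.5.** For $n=3$ and $k=1$, the co-volume scheme thus approximates Maxwell's eigenvalues on any Lipschitz polyhedron without spurious positive eigenvalues, and at the rate $h^{2t}$ known for Nédélec elements. The nonzero spectrum of the Hodge Laplacian in degree $k$ is the union of the spectra of Problem 2.1 in degrees $k$ and $k-1$. The same holds for its DEC counterpart, so Theorem 4.3 covers this operator too.

## 5. Superconvergence of the finite volume schemes

### 5.1 The vertex-centred scheme

We use essential boundary conditions. Problem 2.5 then reads
$$\langle dp_h,dv\rangle_h=f_h(v):=\sum_zv(z)\int_{z^*}f\qquad\forall v\in V_h^0 .$$

**Theorem 5.1.** *Assume (A$_1$) and let $f\in H^1(\Omega)$. The solutions of Problems 2.2 and 2.5 satisfy*
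$$\|p-p_h\|\le Ch^{2t}\|f\|_1 .$$

*Proof.* By Lemma 3.1, $\sum_{z\in T}z_T^*=T$ as chains. Hence
$$\sum_{z\in T}v(z)\int_{z_T^*}f=\langle v,\bar f_T\rangle_T+\sum_{z\in T}\big(v(z)-\bar v_T\big)\int_{z_T^*}(f-\bar f_T).$$
In degree zero $Z_F$ vanishes, because $\star b$ is then an $n$-form. We use (3.2), (2.3), the Poincaré inequality on $U_T$ and (2.2) to obtain
$$|f_h(v)-(f,v)-M(dv,f)|\le Ch^2\|f\|_1\|dv\|.\tag{5.1}$$

For $\xi:=p_h-\pi_hp$ we have
$$\|d\xi\|_h^2=f_h(\xi)-(f,\xi)+(d(p-\pi_hp),d\xi)-D(d\pi_hp,d\xi).$$
By (5.1), Lemma 3.4, (2.4) and (3.9), the right-hand side is at most $Ch^t\|f\|_1\|d\xi\|$. Thus $e:=p-p_h$ satisfies $\|de\|\le Ch^t\|f\|_1$, and $N_X(dp_h)\le C\|f\|_1$.

Let $\psi$ solve Problem 2.2 with right-hand side $e$, and let $\psi_h:=\pi_h\psi$. Then $N_X(d\psi_h)\le C\|e\|$ and
$$\|e\|^2=(de,d(\psi-\psi_h))+\big((f,\psi_h)-f_h(\psi_h)\big)+D(dp_h,d\psi_h).$$
Each of the three terms is bounded by $Ch^{2t}\|f\|_1\|e\|$. For the first we use (2.4), for the second (5.1) and Lemma 3.4, and for the third (3.10). ∎

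### 5.2 The cell-centred scheme

We now use natural boundary conditions in degree $n-1$. We identify $(n-1)$-forms with vector fields and $d$ with the divergence. The exact flux $\sigma:=-\nabla p$ belongs to $X^{n-1}$.

Let $\sigma_h\in V_h^{n-1}$ be the field whose outward fluxes are the summands in Problem 2.6, and let $\bar f$ be the piecewise mean of $f$. The scheme is equivalent to
$$\operatorname{div}\sigma_h=\bar f,\qquad\langle\sigma_h,\tau\rangle_h=(p_h,\operatorname{div}\tau)\quad\forall\tau\in V_h^{n-1}.\tag{5.2}$$
Let $I_h$ be the Raviart–Thomas interpolant. It satisfies $\operatorname{div}I_h\sigma=\bar f$ and $\|\sigma-I_h\sigma\|\le Ch^t\|f\|$.

We compare $p_h$ with the piecewise constant function
$$p_T^\sharp:=\bar p_T+\overline{\nabla p}_T\cdot(c_T-x_T),$$
which equals $p(c_T)$ when $p$ is affine.

**Theorem 5.2.** *Let $f\in H^t(\Omega)$, and assume one of the following:*

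1. *condition (A$_{n-1}$) holds;*
2. *$n\le3$, $t=1$, $|F^*|>0$ for every facet, and $c_F\in\partial\Omega$ for every boundary facet.*

*Then the solutions of Problems 2.2 and 2.6 satisfy*
$$\|p_h-p^\sharp\|\le Ch^{2t}\|f\|_t .$$
*If $n\le3$, we also have*
$$\Big(\sum_T|T|\,|p_{h,T}-p(c_T)|^2\Big)^{1/2}\le Ch^{2t}\|f\|_t .$$

*Proof.* The field $\zeta_f:=\sigma_h-I_h\sigma$ is divergence-free. It is therefore orthogonal to $\sigma$ in $L^2$ and, by (5.2), to $\sigma_h$ in $\langle\cdot,\cdot\rangle_h$. We first show that
$$\|\zeta_f\|_h\le Ch^t\|f\|\qquad\forall f\in L^2(\Omega).\tag{5.3}$$
In case 1, this follows from (3.9) and the identity
$$\|\zeta_f\|_h^2=-D(I_h\sigma,\zeta_f)-(I_h\sigma-\sigma,\zeta_f).$$

In case 2, let $\rho_h$ have the outward fluxes $|F|\,(p(c_T)-p(c_{T'}))/|F^*|$, with $c_{T'}$ replaced by $c_F$ on the boundary. Since $p(c_F)=0$ there, $\rho_h$ is $\langle\cdot,\cdot\rangle_h$-orthogonal to the divergence-free fields. Hence $\|\zeta_f\|_h\le\|\rho_h-I_h\sigma\|_h$.

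Let $\nu$ be the outward normal of $T$ on $F$, so that $c_{T'}-c_T=|F^*|\nu$. The contribution of $F$ to $\|\rho_h-I_h\sigma\|_h^2$ is
$$|F||F^*|\,\Big|\frac{p(c_{T'})-p(c_T)}{|F^*|}-\frac1{|F|}\int_F\nabla p\cdot\nu\Big|^2 .$$
It is unchanged when an affine function is subtracted from $p$. The scaled trace inequality and the scaled embedding $H^2\subset C^{0,1/2}$ on $U_T$ bound it by
$$Ch_T^{n-1}\big(h_T^{3-n}+|F^*|h_T^{2-n}\big)|p|_{H^2(U_T)}^2\le Ch_T^2|p|_{H^2(U_T)}^2 .$$
Summing and using (2.2), we obtain (5.3).

Now let $g$ be piecewise constant. Let $\psi$ solve Problem 2.2 with right-hand side $g$, and let $\tau:=-\nabla\psi$. Then $\operatorname{div}I_h\tau=g$ and $(p,g)=(\sigma,I_h\tau)$. The discrete flux for $g$ is $I_h\tau+\zeta_g$, and it is $\langle\cdot,\cdot\rangle_h$-orthogonal to $\zeta_f$. Hence (5.2) gives
$$(p_h-p,g)=-\langle\zeta_f,\zeta_g\rangle_h+(I_h\sigma-\sigma,I_h\tau)+D(I_h\sigma,I_h\tau).\tag{5.4}$$

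We write $\simeq$ for equality up to $O(h^{2t})\|f\|_t\|g\|$. The first term on the right of (5.4) is $\simeq0$ by (5.3). For the second, integration by parts gives
$$(I_h\sigma-\sigma,I_h\tau)=(I_h\sigma-\sigma,I_h\tau-\tau)+(\bar f-f,\psi-\bar\psi)\simeq0 .$$
For the third, Theorem 3.5 and Lemmas 2.3 and 3.4 yield
$$D(I_h\sigma,I_h\tau)\simeq M(f,I_h\tau)+M(g,I_h\sigma)\simeq M(g,\sigma).$$

It remains to compute $M(g,\sigma)$. Since $g$ is an $n$-form in $x$, only the cell $T\times\{c_T\}$ contributes to $M_T$. The star of the $(n-1)$-form associated with a constant vector $b$ is $(-1)^{n-1}b\cdot dy$. Thus, on $[0,1]\times T\times\{c_T\}$,
$$\Phi^*(g\boxtimes b)=-g\,b\cdot(c_T-x)\,ds\wedge dx_1\wedge\dots\wedge dx_n .$$
It follows that
$$M(g,\sigma)=\sum_T|T|\,g_T\,\overline{\nabla p}_T\cdot(c_T-x_T)=(p^\sharp-p,g).$$
Inserting this into (5.4), we find $(p_h-p^\sharp,g)\simeq0$. The choice $g=p_h-p^\sharp$ proves the first estimate.

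If $n\le3$, then $H^{1+t}$ embeds into the continuous functions. The Bramble–Hilbert lemma on $U_T$ and (2.2) give
$$\sum_T|T|\,|p_T^\sharp-p(c_T)|^2\le Ch^{2+2t}\|f\|^2,$$
and the second estimate follows. ∎

**Remark 5.3.** For circumcentres, positivity of $|F^*|$ on the interior facets is the strict Delaunay condition. On convex polygons and polyhedra, case 2 thus gives second order on every shape-regular, strictly Delaunay mesh that meets the stated conditions at the boundary, however close neighbouring circumcentres may be. Theorems 4.3, 4.4 and 5.1 do use the uniform bounds (A$_k$). We have not treated variable coefficients or meshes that fail to be shape-regular.

## 6. An example

We illustrate the cancellation for $n=3$, $k=1$ and $\theta=0$, identifying 1-forms with vectors. Let $\nu_F$ be the outward normal of $T$ on $F$. Let $m_{G,F}$ be the outward conormal of $F$ on its edge $G$. Since $\int_G\gamma=|G|^3/12$, the second identity in (3.6) becomes
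$$D_T(b',b)=-\frac1{24}\sum_{G\subset T}|G|^3\sum_{F:\,G\subset F\subset T}(b'\cdot m_{G,F})(b\cdot\nu_F).\tag{6.1}$$

Take the tetrahedron with vertices $0,e_1,e_2,e_3$. The product $|G||G_T^*|$ equals $\frac14$ for the three short edges and $-\frac1{12}$ for the three long ones. The definition of $D_T$ then gives
$$D_T(b',b)=\frac1{24}\sum_{i\ne j}b_i'b_j .$$
On the right of (6.1), the short edges contribute $-\frac1{24}\sum_{i\ne j}b_i'b_j$ and the long edges contribute $\frac2{24}\sum_{i\ne j}b_i'b_j$, which agrees.

This error is comparable with the exact value $\frac16\,b'\cdot b$, and their ratio does not change when the tetrahedron is scaled. No elementwise estimate can therefore give convergence. However, (6.1) cancels around each interior edge whenever one argument is constant and the other is the gradient of a continuous piecewise linear function. What remains in general is a product of two jumps, which is the source of the second order.
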